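\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\rD}{\bar\Delta}
\newcommand{\under}{\backslash}
\newcommand{\WOEP}{\mathsf{WOEP}}
\newcommand{\WOFP}{\mathsf{WOFP}}
\newcommand{\WOIP}{\mathsf{WOIP}}
\newcommand{\IWOIP}{\mathsf{IWOIP}}
\newcommand{\DWOIP}{\mathsf{DWOIP}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}

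\title[Subalgebras, quotients and retracts of integer relations]{Subalgebras, quotients and retracts of the Hopf algebra of integer binary relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pilaud and Pons realized several Hopf algebras on permutations, trees and intervals as subquotients of a Hopf algebra on integer binary relations. We determine, up to isomorphism, all its graded Hopf subalgebras, quotients and retracts, over any field and, for those which are split as modules, over any principal ideal domain. We prove that it is self-dual over the integers, as are the Hopf algebras on integer posets, on weak order intervals and on Tamari intervals. We also show that all Hopf algebras of Pilaud and Pons are retracts of it, spanned by sums over the blocks of a partition of the relations.
\end{abstract}

\maketitle
\tableofcontents

An integer relation is a reflexive binary relation on $[n]=\{1,\dots,n\}$. Pilaud and Pons~\cite{PP} defined a Hopf algebra $\kk\cR$ with a basis indexed by these relations. By taking quotients and then subalgebras, they recovered from it the Hopf algebras of Malvenuto--Reutenauer~\cite{MR}, Loday--Ronco~\cite{LR} and Chapoton~\cite{Cha}, and they found new Hopf algebras on the intervals of the weak order and of the Tamari lattice.

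In this paper, we determine which Hopf algebras occur in $\kk\cR$. Define $I_n=1,3,57,3963,\dots$ by
\begin{equation}\label{eq:I}
\sum_{n\ge0}2^{n(n-1)}t^n=\Big(1-\sum_{n\ge1}I_nt^n\Big)^{-1}.
\end{equation}
Let $H$ be a connected graded Hopf algebra over a field, finite dimensional in each degree, with spaces of primitives $P_n(H)$ and of indecomposables $Q_n(H)$. We prove that
\begin{enumerate}[(i)]
\item $H$ is a quotient of $\kk\cR$ if and only if it is cofree and $\dim Q_n(H)\le I_n$ for all $n$ (Theorem~\ref{thm:quotient}),
\item $H$ is a Hopf subalgebra of $\kk\cR$ if and only if it is free and $\dim P_n(H)\le I_n$ for all $n$ (Theorem~\ref{thm:sub}),
\item $H$ is a retract of $\kk\cR$ if and only if it is free and cofree and, for all $n$, the rank of $P_n\to Q_n$ is at most as large for $H$ as for $\kk\cR$ (Theorem~\ref{thm:retract}),
\item $H$ is a subquotient of $\kk\cR$ as soon as $\dim H_n\le C_n$ for all $n$, for an explicit sequence $C_n\sim 2^{n(n-1)}$ (Proposition~\ref{prop:subquotient}).
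\end{enumerate}
If morphisms need not preserve the degree, all numerical conditions disappear, and every $H$ is a subquotient (Theorem~\ref{thm:ungraded}). We prove these statements over any principal ideal domain, and we show that $\Z\cR$ has a symmetric unimodular Hopf pairing. Table~\ref{tab:objects} gives our results on the specific algebras of~\cite{PP}. The bound in~(iv) is asymptotically optimal, but we do not have an exact criterion for graded subquotients. Our morphisms are given by recursions rather than closed formulas.

The closest earlier results are the following. Foissy~\cite{Foi12} proved that, over a field of characteristic other than~$2$, a free and cofree Hopf algebra is self-dual and determined by its Hilbert series. In characteristic~$0$ he also classified these algebras up to ungraded isomorphism. We follow his method of building morphisms degree by degree. His self-duality theorem fails over some principal ideal domains (Remark~\ref{rem:counter}), so the integral statements need a further argument. Yu and Zhou~\cite{YZ} proved that, over a field, Hopf subalgebras inherit freeness and quotients inherit cofreeness. This gives necessary conditions in (i) and~(ii), and our contribution there is the converse. Andrews, Gagnon, G\'elinas, Schlums and Zabrocki~\cite{AGGSZ} gave numerical criteria for embeddings and surjections between free \emph{cocommutative} Hopf algebras in characteristic~$0$. Cofreeness and self-duality are known for the classical algebras of Table~\ref{tab:objects}, see for instance~\cite{AS05,AS06,Foi07,Mlo}. To our knowledge they had not been established for relations, posets or intervals.

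\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
objects & position in $\kk\cR$ in~\cite{PP} & in this paper\\ \hline
integer posets & quotient & retract, self-dual over $\Z$\\
permutations & quotient, subalgebra of a quotient & retract\\
weak order intervals & quotient, subalgebra of a quotient & retract, self-dual over $\Z$\\
ordered partitions & quotient & retract, self-dual over $\Z$\\
binary trees & subalgebra of a quotient & retract\\
Tamari intervals & subalgebra of a quotient & retract, self-dual over $\Z$\\
Schr\"oder trees & subalgebra of a quotient & retract, self-dual over $\Z$
\end{tabular}
\medskip
\caption{The Hopf algebras of~\cite{PP}. Each embeds in $\kk\cR$ by sums over the fibers of a map, see Sections~\ref{sec:posets} and~\ref{sec:trees}.}
\label{tab:objects}
\end{table}

\section{Integer binary relations}\label{sec:relations}

We fix our conventions, recall the construction of~\cite{PP}, and give free generators for $\kk\cR$ and for its dual.

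\subsection{Conventions}

Throughout, $\kk$ is a principal ideal domain, possibly a field. A \emph{residue field} $\kappa$ is the fraction field of $\kk/\mathfrak p$ for a prime ideal $\mathfrak p$. The minimal number of generators of a finitely generated $\kk$-module $M$ is $\mu(M)=\max_\kappa\dim(M\otimes\kappa)$.

Hopf algebras $H=\bigoplus_n H_n$ are graded and connected, each $H_n$ is free of finite rank, and no sign rule is used. We write $H_+=\bigoplus_{n\ge1}H_n$ and $H_\kappa=H\otimes\kappa$, and $H^*$ is the graded dual. Morphisms preserve the degree unless otherwise stated. An \emph{embedding} is an injective morphism whose image is a direct summand as a module, which is automatic over a field. A \emph{subquotient} of $K$ is a quotient of a Hopf algebra embedded in $K$. We call $H$ a \emph{retract} of $K$ if the identity of $H$ factors through $K$ by Hopf morphisms.

For $x\in H_+$, let $\rD x=\Delta x-x\otimes1-1\otimes x$. For $n\ge1$, let $P_n(H)$ be the kernel of $\rD$ on $H_n$, and
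\[
D_n(H)=\sum_{0<i<n}H_iH_{n-i},\qquad Q_n(H)=H_n/D_n(H),\qquad A_n(H)=H_n/\big(D_n(H)+P_n(H)\big).
\]
Over a field, $s_n(H)$ is the rank of $P_n(H)\to Q_n(H)$. We call $H$ \emph{free} if it is freely generated as an algebra by homogeneous elements. We call it \emph{cofree} if $H^*$ is free, that is, if $H$ is a tensor coalgebra. We use three standard facts.
\begin{enumerate}[(F1)]
\item If $H$ is free, its Hilbert series is $(1-\sum_n\rk Q_n(H)\,t^n)^{-1}$, and any homogeneous lifts of bases of the $Q_n(H)$ generate it freely.
\item If $H$ is cofree, then $P_n(H)\otimes\kappa=P_n(H_\kappa)$, and $H_n/P_n(H)$ is dual to $D_n(H^*)$.
\item $H$ is free (resp.~cofree) if all $H_\kappa$ are. Indeed, if all $H_\kappa$ are free, then $\dim Q_n(H)\otimes\kappa$ does not depend on $\kappa$ by~(F1). So $Q_n(H)$ is a free module, and lifts of bases generate $H$ freely by a rank count.
\end{enumerate}

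\subsection{Hopf algebra}

Let $\cR_n$ be the set of integer relations on $[n]$, and $\cR=\bigsqcup_{n\ge0}\cR_n$. For $T\in\cR_n$ and $X\subseteq[n]$, let $T_X\in\cR_{|X|}$ be the restriction of $T$ to $X$, relabeled increasingly. A \emph{total cut} of $T$ is a partition $[n]=X\sqcup Y$ with $X\times Y\subseteq T$ and $(Y\times X)\cap T=\varnothing$. Two total cuts $(X,Y)$ and $(X',Y')$ are nested: if $x\in X\smallsetminus X'$ and $x'\in X'\smallsetminus X$, then $(x,x')$ would be both in $T$ and not in $T$.

For $R\in\cR_m$, $S\in\cR_n$ and $[m+n]=X\sqcup Y$ with $|X|=m$, let $R\star_XS$ be the relation with total cut $(X,Y)$ and restrictions $R$ on $X$ and $S$ on $Y$. The operation $R\under S=R\star_{[m]}S$ is associative. The Hopf algebra $\kk\cR$ of~\cite{PP} has a basis $(\F_T)_{T\in\cR}$ with
\[
\F_R\F_S=\sum_{T_{[m]}=R,\ T_{[m+1,m+n]}=S}\F_T,
\qquad
\Delta\F_T=\sum_{(X,Y)\text{ total cut}}\F_{T_X}\otimes\F_{T_Y}.
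\]
The structure constants are integers, so this makes sense over $\kk$. The dual basis satisfies
\begin{equation}\label{eq:dual}
\G_R\G_S=\sum_{|X|=m}\G_{R\star_XS},
\qquad
\Delta\G_T=\sum_{i=0}^{p}\G_{T_{[i]}}\otimes\G_{T_{[i+1,p]}}\quad(T\in\cR_p).
\end{equation}

\begin{definition}
A family $\cF\subseteq\cR$ is \emph{admissible} if it contains $\cR_0$ and $\cR_1$ and is stable under all restrictions and all operations $\star_X$.
\end{definition}

By~\eqref{eq:dual}, the $\G_T$ with $T\in\cF$ then span a Hopf subalgebra of $\kk\cR^*$. Its dual $\kk\cF$ is the quotient of $\kk\cR$ by the $\F_T$ with $T\notin\cF$. See also~\cite{Flo} for quotients defined by avoidance conditions.

\subsection{Free generators}

The \emph{spine} of $T\in\cR_n$ is the set $\Sp(T)$ of all $c\in[n]$ such that $([c-1],[c,n])$ is a total cut. We call $T$ \emph{indecomposable} if $\Sp(T)=\{1\}$. The freeness of $\kk\cR$ was proved in~\cite{PP} with other generators. We use leading terms, as Poirier and Reutenauer~\cite{PR} did for permutations.

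\begin{proposition}\label{prop:free}
Let $\cF$ be admissible. The elements $\F_T$ (resp.~$\G_T$), for $T\in\cF$ indecomposable, freely generate $\kk\cF$ (resp.~$\kk\cF^*$). In particular, $\kk\cF$ is free and cofree.
\end{proposition}

\begin{proof}
We have $\Sp(R\under S)=\Sp(R)\sqcup(m+\Sp(S))$ for $R\in\cR_m$, and $T=T_{[c-1]}\under T_{[c,n]}$ for $c\in\Sp(T)$. Hence each $T\in\cF$ is uniquely of the form $R_1\under\cdots\under R_k$ with $R_i\in\cF$ indecomposable. Let $n_i$ be the size of $R_i$. We show that the corresponding products of generators are unitriangular in the bases $\F$ and $\G$.

The product $\F_{R_1}\cdots\F_{R_k}$ is the sum of the $\F_U$ such that $U\in\cF$ restricts to $R_1,\dots,R_k$ on consecutive blocks. Among these $U$, the relation $T$ is the only one that minimizes
\[
|\{(a,b)\in U: a>b\}|-|\{(a,b)\in U: a<b\}|.
\]

The product $\G_{R_1}\cdots\G_{R_k}$ has one term $\G_U$ for each ordered partition $(X_1,\dots,X_k)$ with $|X_i|=n_i$. Here $U_{X_i}=R_i$, and each $X_1\cup\dots\cup X_i$ is the first part of a total cut of $U$. Put $c_i=n_1+\dots+n_{i-1}+1$ and consider $c\in\Sp(U)\cap X_i$. The position of $c$ in $X_i$ belongs to $\Sp(R_i)=\{1\}$, so $c=\min X_i$. Every $b<c$ satisfies $(b,c)\in U$, so it lies in $X_1\cup\dots\cup X_{i-1}$. Thus $c\le c_i$, with equality only if $X_1\cup\dots\cup X_{i-1}=[c_i-1]$. Therefore $\sum_{c\in\Sp(U)}c\le\sum_ic_i$, with equality exactly for the partition into consecutive blocks, which gives $U=T$.
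\end{proof}

By~\eqref{eq:I}, there are $I_n$ indecomposable relations of size $n$. A relation of size $n\ge1$ is \emph{uncut} if its only total cuts are the two trivial ones. Let $C_n$ be the number of uncut relations. A given nontrivial partition of $[n]$ is a total cut of a proportion at most $4^{1-n}$ of $\cR_n$. Hence
\begin{equation}\label{eq:bounds}
I_n\ge\big(1-(n-1)4^{1-n}\big)2^{n(n-1)}\ge\tfrac34\,2^{n(n-1)}
\qquad\text{and}\qquad
C_n\ge(1-2^{2-n})\,2^{n(n-1)}.
\end{equation}
If $T$ is uncut, then $\F_T$ is both primitive and one of the generators of Proposition~\ref{prop:free}. This applies to the antichain, the relation reduced to the diagonal.

\begin{definition}
A Hopf algebra is \emph{ample} if it is free and cofree and has a homogeneous free generating set containing a primitive element of each degree $n\ge1$.
\end{definition}

Thus $\kk\cF$ is ample whenever the admissible family $\cF$ contains all antichains. For $K$ ample, we have
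\begin{equation}\label{eq:ample}
\mu(A_n(K))<\rk Q_n(K)\qquad\text{for all }n\ge1.
\end{equation}

\section{Quotients, subalgebras and retracts}\label{sec:class}

In this section, $K$ is a free and cofree Hopf algebra, \emph{assumed ample if $\kk$ is not a field}, and $r_n=\rk Q_n(K)$. The main case is $K=\kk\cR$, for which $r_n=I_n$.

\subsection{Extending and correcting morphisms}

Our first lemma is the usual way of mapping into a cofree Hopf algebra, compare~\cite{ABS,Foi12}. It holds with or without homogeneity of the generators and morphisms.

\begin{lemma}\label{lem:extend}
Let $L$ be freely generated by a set $V\subseteq L_+$, and let $M$ be cofree. Let $B$ be a subbialgebra generated by part of $V$, let $f:B\to M$ be a morphism, and let $v\in V\smallsetminus B$ satisfy $\rD v\in B\otimes B$. Then some $y\in M_+$ satisfies $\rD y=(f\otimes f)\rD v$, and any such $y$ extends $f$ to the subbialgebra generated by $B$ and $v$, with $f(v)=y$. In the homogeneous case, $y$ can be taken of the same degree as $v$.
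\end{lemma}

\begin{proof}
The element $z=(f\otimes f)\rD v$ satisfies $(\rD\otimes\mathrm{id})z=(\mathrm{id}\otimes\rD)z$. Write $z=\sum z_{a,b}\,a\otimes b$ over nonempty words $a,b$ in the tensor coalgebra $M$. The identity says that $z_{a,b}$ only depends on the word $ab$. Hence $z=\rD y$ for some $y$. The extension exists as an algebra morphism by freeness, and it commutes with the coproducts on the generators.
\end{proof}

Note that any primitive element can be added to $y$. A \emph{free factor} of $L$ is a Hopf subalgebra generated by part of a homogeneous free generating set. Treating the remaining generators by increasing degree gives the following.

\begin{corollary}\label{cor:factor}
A morphism from a free factor of $L$ to a cofree Hopf algebra extends to $L$. In particular, a cofree free factor of $L$ is a retract of $L$.
\end{corollary}

\begin{theorem}[{\cite[Thms.~A and B]{YZ}}]\label{thm:YZ}
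Over a field, Hopf subalgebras of a free Hopf algebra are free as algebras, and quotients of a cofree Hopf algebra are cofree as coalgebras, even if the subalgebra or the ideal is not homogeneous.
\end{theorem}

For graded Hopf algebras, these ungraded notions of freeness and cofreeness agree with ours~\cite[Lems.~2.6 and~3.5]{YZ}. Except in Theorem~\ref{thm:ungraded}, we only need the homogeneous case, which has a short proof. Let $B$ be a graded Hopf subalgebra of a free Hopf algebra $L$. Then $L$ is a free $B$-module~\cite[Thm.~4.4]{MM}, and so is $L_+$, since it is a free $L$-module. Schanuel's lemma gives $B_+\oplus L\cong L_+\oplus B$. So the graded $B$-module $B_+$ is projective, hence free, which means that $B$ is a free algebra. The statement on quotients is dual.

\begin{lemma}\label{lem:propagate}
Let $H$ be cofree, and let $\varphi:K\to H$ be a morphism which is surjective in degrees less than $n$. Then $A_n(K)\to A_n(H)$ is surjective.
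\end{lemma}

\begin{proof}
We prove that $K_n\to H_n/P_n(H)$ is surjective. This can be checked over each residue field, so by~(F2) we may assume that $\kk$ is a field. We must then show that $\varphi^*$ is injective on $D_n(H^*)$.

Let $B$ be the Hopf subalgebra of $H^*$ generated by the elements of degree less than $n$. It is free and contains $D_n(H^*)$. Its image $\varphi^*(B)$ is a Hopf subalgebra of $K^*$, hence is free by Theorem~\ref{thm:YZ}. These two free algebras are generated in degrees less than $n$ and have the same dimensions in these degrees. By~(F1) they have the same Hilbert series, so $\varphi^*$ is injective on $B$.
\end{proof}

The last lemma is a classical fact on Nielsen equivalence, see~\cite{DG} for finite abelian groups. It is the reason for the ampleness assumption.

\begin{lemma}\label{lem:nielsen}
Let $\alpha,\beta:\kk^r\to M$ be surjective. If $\kk$ is a field or $r>\mu(M)$, then $\beta=\alpha u$ for some $u\in\mathrm{GL}_r(\kk)$.
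\end{lemma}

\begin{proof}
The case of a field is clear. Otherwise write $M=\bigoplus_{i=1}^s\kk/(d_i)$ with $d_1\mid\dots\mid d_s$ and $s=\mu(M)<r$, and let $e_1,\dots,e_s$ be the standard generators. We show by induction on $s$ that $\mathrm{GL}_r(\kk)$ brings any generating tuple $(m_1,\dots,m_r)$ to $(e_s,\dots,e_1,0,\dots,0)$. There is nothing to prove for $s=0$.

By B\'ezout's identity, the last coordinates of the $m_j$ can be brought to $(g,0,\dots,0)$, with $g$ invertible modulo $d_s$. Since $r\ge2$, elementary operations bring them to $(1,0,\dots,0)$. Now $m_2,\dots,m_r$ lie in $M'=\bigoplus_{i<s}\kk/(d_i)$. As $d_sM=0$, we have $\kk m_1\cap M'=0$, so $m_2,\dots,m_r$ generate $M'$. Subtracting a combination of them turns $m_1$ into $e_s$, and induction applies to $M'$.
\end{proof}

\subsection{Quotient algebras}

\begin{theorem}\label{thm:quotient}
A Hopf algebra $H$ is a quotient of $K$ if and only if it is cofree and $\mu(Q_n(H))\le r_n$ for all $n\ge1$.
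\end{theorem}

\begin{proof}
A quotient $H$ of $K$ is cofree by Theorem~\ref{thm:YZ} and~(F3), and $Q_n(K)\to Q_n(H)$ is surjective.

Conversely, we define $\varphi:K\to H$ on the generators by increasing degree. Assume that $\varphi$ is defined on the generators of degree less than $n$ and is surjective in these degrees. Extend it provisionally to $K$ by Corollary~\ref{cor:factor}. By Lemma~\ref{lem:propagate}, the induced map $\beta:Q_n(K)\to A_n(H)$ is surjective and $\mu(A_n(H))\le\mu(A_n(K))$. If $\kk$ is not a field, this number is less than $r_n$ by~\eqref{eq:ample}.

By hypothesis, there is a surjection $\gamma:Q_n(K)\to Q_n(H)$. By Lemma~\ref{lem:nielsen}, after composing $\gamma$ with an automorphism of $Q_n(K)$, we may assume that $\gamma$ lifts $\beta$. For each generator $v$ of degree $n$, the classes $\gamma(v)$ and $\varphi(v)$ in $Q_n(H)$ then differ by the class of a primitive element. We add this element to $\varphi(v)$, as Lemma~\ref{lem:extend} allows. Now $\varphi$ induces $\gamma$ on $Q_n(K)$. Since $\varphi(D_n(K))=D_n(H)$, it is surjective in degree $n$.
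\end{proof}

\subsection{Self-duality}

\begin{corollary}\label{cor:selfdual}
Any free and cofree Hopf algebra with the same Hilbert series as $K$ is isomorphic to $K$. In particular, $K\cong K^*$.
\end{corollary}

\begin{proof}
It is a quotient of $K$ by~(F1) and Theorem~\ref{thm:quotient}, and the ranks agree.
\end{proof}

For relations, the pairing can be chosen symmetric.

\begin{proposition}\label{prop:pairing}
The Hopf algebra $\Z\cR$ has a symmetric Hopf pairing which is unimodular in each degree.
\end{proposition}

\begin{proof}
Let $K=\Z\cR$. We construct a morphism $\beta:K\to K^*$ and write $\langle x,y\rangle=\beta(x)(y)$. Assume that the pairing is symmetric and unimodular in degrees less than $n$, and extend $\beta$ provisionally to $K$. Let $D=D_n(K)$, with basis $e_1,\dots,e_d$.

The identities $\langle xy,z\rangle=\langle x\otimes y,\Delta z\rangle$ and $\langle z,xy\rangle=\langle\Delta z,x\otimes y\rangle$ show that $\langle e_i,z\rangle=\langle z,e_i\rangle$ for all $z\in K_n$. Since $K$ and $K^*$ are free, $\beta$ maps $D$ bijectively to the direct summand $D_n(K^*)$ of $K_n^*$. By transposition, the map $K_n\to D^*$ given by the pairing is surjective. Hence $Q_n(K)$ surjects onto the cokernel of $D\to D^*$, which has $d$ generators.

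By~\eqref{eq:bounds}, $d=2^{n(n-1)}-I_n<I_n$. So Lemma~\ref{lem:nielsen} gives free generators $v_1,\dots,v_{I_n}$ of degree $n$ whose images in this cokernel are those of $e_1^*,\dots,e_d^*,0,\dots,0$. Adding elements of $D$ to the $v_j$, we get $\langle e_i,v_j\rangle=\delta_{ij}$. By adding elements of $P_n(K^*)=Q_n(K)^*$ to the $\beta(v_j)$, we can prescribe all $\langle v_i,v_j\rangle$ without changing the other values. We take $1$ if $i=j>d$ and $0$ otherwise. The Gram matrix in degree $n$ becomes
\[
\begin{pmatrix}\Gamma&\mathrm{Id}&0\\ \mathrm{Id}&0&0\\ 0&0&\mathrm{Id}\end{pmatrix}
\]
with $\Gamma$ symmetric, and its determinant is $\pm1$.
\end{proof}

\begin{remark}\label{rem:counter}
Ampleness cannot simply be dropped. Take $\kk=\Z[u]$ with $u=(1+\sqrt{-11})/2$, a principal ideal domain with units $\pm1$. Start from generators $x,y$ of degrees $1,2$ with $\rD x=0$ and $\rD y=u\,x\otimes x$. In each degree $n\ge3$, adjoin free generators whose reduced coproducts span the solutions of degree $n$ of $(\rD\otimes\mathrm{id})z=(\mathrm{id}\otimes\rD)z$. Since $u$ and $2$ are coprime, every solution in every degree is then a reduced coproduct. By induction on the degree, the coalgebra map to the tensor coalgebra on the primitives, given by any graded projection onto them, is bijective. So this Hopf algebra is free and cofree. For a Hopf pairing with $\langle x,x\rangle=\pm1$, the Gram determinant on $(x^2,y)$ is $2\langle y,y\rangle-u^2$. It is never a unit, since $u^2\not\equiv1\pmod 2$. So this Hopf algebra is not self-dual.
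\end{remark}

\subsection{Subalgebras}

\begin{theorem}\label{thm:sub}
A Hopf algebra $H$ embeds in $K$ if and only if it is free and $\dim P_n(H_\kappa)\le r_n$ for all $n\ge1$ and all residue fields $\kappa$.
\end{theorem}

\begin{proof}
Embeddings $H\to K$ are the transposes of surjections $K^*\to H^*$, and $K^*\cong K$ by Corollary~\ref{cor:selfdual}. Since $Q_n(H^*)\otimes\kappa$ is dual to $P_n(H_\kappa)$, the statement is Theorem~\ref{thm:quotient} for $H^*$.
\end{proof}

\begin{example}
Any free Hopf algebra over $\Z$ with $\rk H_n\le I_n$ for all $n$ embeds in $\Z\cR$. Noncommutative symmetric functions thus form a subalgebra, and quasi-symmetric functions form a quotient. The Hopf algebra of symmetric functions is neither, since it is neither free nor cofree. It is a subquotient by Proposition~\ref{prop:subquotient} below.
\end{example}

\subsection{Retracts}

\begin{theorem}\label{thm:retract}
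A Hopf algebra $H$ is a retract of $K$ if and only if it is free and cofree and $s_n(H_\kappa)\le s_n(K_\kappa)$ for all $n\ge1$ and all residue fields $\kappa$.
\end{theorem}

\begin{proof}
A retract is free and cofree by Theorems~\ref{thm:quotient} and~\ref{thm:sub}, and the map $P_n\to Q_n$ of $H_\kappa$ is a direct summand of that of $K_\kappa$.

Conversely, we construct $f:H\to K$ such that all maps $Q_n(H)\to Q_n(K)$ are split injective. By~(F1), $f$ then identifies $H$ with a free factor of $K$, and Corollary~\ref{cor:factor} concludes.

Assume this is achieved in degrees less than $n$, and extend $f$ provisionally to $H$. The subalgebra $B$ generated by these degrees is identified with a free factor of $K$. So there is a morphism $g:K\to H$ with $gf=\mathrm{id}$ on $B$. For $x\in H_n$, we get $\rD(gf(x)-x)=0$. Hence $gf$ induces the identity of $A_n(H)$, and $f$ gives a decomposition $A_n(K)=A_n(H)\oplus A'$. Let $h=\rk Q_n(H)$. By~(F2),
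\[
\dim A'\otimes\kappa=\big(r_n-s_n(K_\kappa)\big)-\big(h-s_n(H_\kappa)\big)\le r_n-h
\]
for all $\kappa$. So there is a surjection $Q_n(H)\oplus\kk^{r_n-h}\to A_n(K)$ which is induced by $f$ on the first summand. By Lemma~\ref{lem:nielsen} and~\eqref{eq:ample}, it lifts to an isomorphism $u:Q_n(H)\oplus\kk^{r_n-h}\to Q_n(K)$. For each generator $v$ of $H$ of degree $n$, the classes $u(v)$ and $f(v)$ differ by the class of a primitive element. Adding this element to $f(v)$ completes the induction.
\end{proof}

In characteristic $0$, the results of~\cite[Sect.~2]{Foi12} give $1-\sum_ns_n(\Q\cR)\,t^n=\prod_n(1-t^n)^{I_n}$. Table~\ref{tab:numbers} lists the first values.

\begin{table}[ht]
\centering
\begin{tabular}{r|rrrrr}
$n$&1&2&3&4&5\\ \hline
$2^{n(n-1)}$&1&4&64&4096&1048576\\
$I_n$&1&3&57&3963&1040097\\
$s_n(\Q\cR)$&1&3&54&3903&1035966\\
$C_n$&1&2&46&3608&1006936
\end{tabular}
\medskip
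\caption{The ranks of $\kk\cR$ and the bounds appearing in Section~\ref{sec:class}.}
\label{tab:numbers}
\end{table}

\subsection{Subquotients}

For any Hopf algebra $H$, the coproduct of $H$ makes the tensor algebra $\mathsf T(H_+)$ a free Hopf algebra, and multiplication gives a surjective morphism $\mathsf T(H_+)\to H$.

\begin{proposition}\label{prop:subquotient}
If $\rk H_n\le C_n$ for all $n\ge1$, then $H$ is a subquotient of $\kk\cR$.
\end{proposition}

\begin{proof}
We build $f:\mathsf T(H_+)\to\kk\cR$ by Lemma~\ref{lem:extend}. Let $v_1,\dots,v_h$ be a basis of $H_n$, and choose distinct uncut relations $T_1,\dots,T_h$ of size $n$. The $\F_{T_j}$ are primitive, so we can add any combination of them to $f(v_i)$. We do it so that the coordinate of $f(v_i)$ on $\F_{T_j}$, in the basis of $Q_n(\kk\cR)$ given by Proposition~\ref{prop:free}, is $\delta_{ij}$. By~(F1), $f$ identifies $\mathsf T(H_+)$ with a free factor.
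\end{proof}

Any subquotient has $\rk H_n\le2^{n(n-1)}$, so this bound is asymptotically optimal by~\eqref{eq:bounds}. Without gradings, no bound is needed.

\begin{theorem}\label{thm:ungraded}
Allow morphisms which do not preserve the degree. Then every Hopf algebra $H$ is a subquotient of $\kk\cR$. It embeds in $\kk\cR$ if and only if it is free, it is a quotient if and only if it is cofree, and it is a retract if and only if it is both.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:YZ} and~(F3).

Let $L$ be a free Hopf algebra, with generators $v_1,v_2,\dots$ listed by weakly increasing degree. Let $p_N\in\kk\cR$ be the primitive generator indexed by the antichain of size $N$. Define $f:L\to\kk\cR$ by $f(v_i)=y_i+p_{N_i}$, where $y_i$ is given by Lemma~\ref{lem:extend} and $N_i$ exceeds $N_{i-1}$ and all degrees occurring in $y_i$.

Replacing each $p_{N_i}$ by $f(v_i)$ changes the generators of $\kk\cR$ only by terms of lower degree. We thus obtain a new free generating set, and elements of degree less than $n$ are polynomials in the new generators of top degree less than $n$. Hence $f$ is an embedding. Moreover, applying Lemma~\ref{lem:extend} to the remaining generators by increasing degree, we see that any morphism from $f(L)$ to a cofree Hopf algebra extends to $\kk\cR$.

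Taking $L=\mathsf T(H_+)$ shows that $H$ is a subquotient, and a quotient if it is cofree. If $H$ is free, taking $L=H$ shows that it embeds, and that it is a retract if it is also cofree.
\end{proof}

\section{Posets, permutations, weak order intervals, and ordered partitions}\label{sec:posets}

We now return to the quotients of $\kk\cR$ studied in~\cite{PP}. We write $\prec$ for the strict order of a poset. The following families are admissible, see~\cite{CPP,PP}:
\begin{itemize}
\item the family $\cP$ of all posets,
\item the family $\WOEP$ of total orders, which encode permutations,
\item the family $\WOFP$ of posets such that $a\prec b\iff h(a)<h(b)$ for some $h:[n]\to\Q$, which encode ordered partitions,
\item the family $\IWOIP$ (resp.~$\DWOIP$) of posets in which, for all $a<b<c$, the relation $a\prec c$ implies $a\prec b$ or $b\prec c$ (resp.~$c\prec a$ implies $c\prec b$ or $b\prec a$),
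\item the family $\WOIP=\IWOIP\cap\DWOIP$, which encodes weak order intervals.
\end{itemize}

\subsection{Retracts}

\begin{proposition}\label{prop:split}
For admissible families $\cF\subseteq\cF'$, the projection $\kk\cF'\to\kk\cF$ has a section which is a Hopf morphism. If $\cF$ contains all antichains, then $\kk\cF$ is self-dual, and Theorems~\ref{thm:quotient}, \ref{thm:sub} and~\ref{thm:retract} hold for $K=\kk\cF$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:free}, $\kk\cF^*$ is a cofree free factor of $\kk\cF'^*$. Apply Corollary~\ref{cor:factor} and transpose. The second statement holds because $\kk\cF$ is ample.
\end{proof}

All the families above contain the antichains, except $\WOEP$. The algebra $\kk\WOEP$ is that of Malvenuto and Reutenauer, whose self-duality is classical.

\subsection{Subalgebras}

Pilaud and Pons embed $\kk\WOEP$, $\kk\IWOIP$, $\kk\DWOIP$ and $\kk\WOIP$ in $\kk\cP$ by summing over the fibers of certain maps. We characterize the families that embed in this way in $\kk\cR$ itself. The condition is a special case of Fra\"iss\'e's amalgamation property.

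\begin{definition}
An admissible family $\cF$ \emph{amalgamates} if, for all $n\ge2$ and all $R,S\in\cF$ of size $n-1$ with $R_{[2,n-1]}=S_{[n-2]}$, some $T\in\cF$ of size $n$ satisfies $T_{[n-1]}=R$ and $T_{[2,n]}=S$. We call $T$ an \emph{amalgam} of $R$ and $S$.
\end{definition}

\begin{theorem}\label{thm:fibers}
An admissible family $\cF$ amalgamates if and only if there is a size-preserving map $\pi:\cR\to\cF$, equal to the identity on $\cF$, such that
\[
\F_T\longmapsto\sum_{\pi(U)=T}\F_U
\]
is a Hopf morphism $\kk\cF\to\kk\cR$. This morphism is then a section of the projection.
\end{theorem}

\begin{proof}
The transposed map is $\G_U\mapsto\G_{\pi(U)}$. By~\eqref{eq:dual}, it is a coalgebra morphism if and only if (a) below holds, and it is an algebra morphism if (b) holds:
\[
\text{(a)}\quad\pi(U_J)=\pi(U)_J\text{ for all intervals }J,
\qquad
\text{(b)}\quad\pi(R\star_XS)=\pi(R)\star_X\pi(S).
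\]
Suppose that $\pi$ exists, and let $R,S\in\cF$ be as in the definition. Some $U\in\cR_n$ restricts to $R$ and $S$, and then $\pi(U)$ is an amalgam by~(a).

Conversely, we construct $\pi$ satisfying (a) and (b) by induction on the size $n$, starting from the identity for $n\le1$. Let $U\in\cR_n$ with $n\ge2$.
\begin{itemize}
\item If $U=R\star_XS$ with $R$ and $S$ of positive size, put $\pi(U)=\pi(R)\star_X\pi(S)\in\cF$. Two distinct nontrivial total cuts are nested, so they divide $U$ into three layers. By (b) in smaller sizes, both definitions amount to applying $\pi$ to each layer, so they agree. Restricting $U$ to a proper interval restricts $R$ and $S$ to intervals, so (a) follows from (a) and (b) in smaller sizes. If $U\in\cF$, then $R,S\in\cF$ and $\pi(U)=U$.
\item If $U$ is uncut and belongs to $\cF$, put $\pi(U)=U$. Then (a) holds since all restrictions of $U$ belong to $\cF$.
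\item Otherwise, let $\pi(U)$ be an amalgam of $\pi(U_{[n-1]})$ and $\pi(U_{[2,n]})$, which agree on their overlap by~(a). Then (a) holds since any proper interval lies in $[n-1]$ or in $[2,n]$.
\end{itemize}
Finally, $T$ is the only element of $\cF$ in $\pi^{-1}(T)$, so the morphism is a section.
\end{proof}

\begin{proposition}\label{prop:amalgam}
The families $\cP$, $\IWOIP$, $\DWOIP$, $\WOIP$, $\WOFP$ and $\WOEP$ amalgamate.
\end{proposition}

\begin{proof}
Place the posets $R$ and $S$ on $[n-1]$ and $[2,n]$. Only the pair $\{1,n\}$ remains to be decided. Declare $1\prec n$ if $1\prec b\prec n$ for some $b\in[2,n-1]$, and $n\prec1$ if $n\prec b'\prec1$ for some $b'\in[2,n-1]$. These cannot both hold, as they would give $b\prec b'$ in $S$ and $b'\prec b$ in $R$. Transitivity has to be checked only on triples containing $1$ and $n$, where it follows from the definition and from the transitivity of $R$ and $S$. For instance, $1\prec b\prec n\prec c$ gives $b\prec c$, hence $1\prec c$. This settles $\cP$.

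Suppose that $R,S\in\IWOIP$ and $1\prec b\prec n$, and let $1<c<n$ with $c\ne b$. If $c<b$, then $1\prec c$ or $c\prec b\prec n$. If $c>b$, then $1\prec b\prec c$ or $c\prec n$. So the same amalgam belongs to $\IWOIP$. The case of $\DWOIP$ is symmetric, and that of $\WOIP$ follows.

For $\WOFP$, represent $R$ and $S$ by maps to $\Q$. After composing one of them with an increasing bijection of $\Q$, they agree on $[2,n-1]$, and we glue them. For $\WOEP$, we do the same and move the value at $n$ slightly if it equals the value at $1$.
\end{proof}

\begin{example}
For $\cF=\cP$ in size $2$, this construction sends the full relation $[2]^2$ to the antichain. So the section maps the antichain to the sum of these two relations, and fixes the two chains.
\end{example}

\begin{example}
The relations with no directed cycle other than loops form an admissible family which does not amalgamate: the paths $3\to1\to2$ and $2\to4\to3$ agree on $\{2,3\}$, but their union is a cycle. Its Hopf algebra is a retract of $\kk\cR$ by Proposition~\ref{prop:split}, but no section is given by the fibers of a map.
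\end{example}

\section{Binary trees, Tamari intervals, and Schr\"oder trees}\label{sec:trees}

It is observed in~\cite[Sect.~4.3]{PP} that the Tamari algebras cannot be obtained as quotients by discarding basis elements. We show that they are nevertheless quotients, and even retracts.

\subsection{Subalgebras}

Let $\cF$ be an admissible family of posets. For $U\in\cF$ of size $n$ and $c\in[n]$, let $J_c(U)$ be the largest interval of $[n]$ which contains $c$ and whose elements $b$ all satisfy $b\preceq c$. The relation $\tau(U)=\{(b,c):b\in J_c(U)\}$ is the Tamari interval deletion of~\cite{CPP}. Write $U\equiv U'$ if $\tau(U)=\tau(U')$, and let $\kk\cF^\tau\subseteq\kk\cF$ be spanned by the sums of the $\F_U$ over the classes of $\cF$.

For $\cF=\WOEP$, $\WOIP$ and $\WOFP$, this gives respectively the Loday--Ronco algebra, the algebra on Tamari intervals, and Chapoton's algebra on Schr\"oder trees~\cite[Sect.~4.4]{PP}. The next lemma is proved there for these three families.

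\begin{lemma}\label{lem:congruence}
The equivalence $\equiv$ is compatible with restrictions to intervals and with all operations $\star_X$. Hence $\kk\cF^\tau$ is a Hopf subalgebra of $\kk\cF$, and its dual is given by~\eqref{eq:dual} on classes.
\end{lemma}

\begin{proof}
Restricting $U$ to an interval $J$ containing $c$ replaces $J_c(U)$ by $J_c(U)\cap J$. Now let $U=R\star_XS$, with $R$ placed on $X$ and $S$ on its complement $Y$, and let $J$ be an interval containing $c$. If $c\in X$, then $J\subseteq J_c(U)$ if and only if $J\subseteq J_c(R)$. If $c\in Y$, then $J\subseteq J_c(U)$ if and only if $J\cap Y\subseteq J_c(S)$. So $\tau(U)$ is determined by $X$, $\tau(R)$ and $\tau(S)$. The differences $\G_U-\G_{U'}$ with $U\equiv U'$ therefore span a Hopf ideal of $\kk\cF^*$, whose annihilator is $\kk\cF^\tau$.
\end{proof}

\subsection{Retracts}

\begin{theorem}\label{thm:tamari}
For any admissible family $\cF$ of posets, $\kk\cF^\tau$ is free and cofree, and it is a retract of $\kk\cF$ and of $\kk\cR$. If $\cF$ contains all antichains, then $\kk\cF^\tau$ is ample, hence self-dual.
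\end{theorem}

\begin{proof}
Define $\Sp^\tau(U)=\{c:1\in J_c(U)\}$. This set only depends on the class of $U$, and it contains $\Sp(U)$. Call a class \emph{prime} if this set is $\{1\}$.

We first factor the classes. We have $\Sp^\tau(R\under S)=\Sp^\tau(R)\sqcup(m+\Sp^\tau(S))$ for $R$ of size $m$. Suppose that $m+1\in\Sp^\tau(U)$. For $c\le m$, antisymmetry gives $m+1\notin J_c(U)$, so $J_c(U)\subseteq[m]$. For $c>m$, the interval $J_c(U)$ either avoids $m+1$ or, by transitivity, contains $[m+1]$. Thus $\tau(U)$ is determined by $U_{[m]}$ and $U_{[m+1,n]}$, so that $U\equiv U_{[m]}\under U_{[m+1,n]}$. With Lemma~\ref{lem:congruence}, this shows that every class factors uniquely for $\under$ into prime classes.

Next, consider a product $\G_{R_1}\cdots\G_{R_k}$ of prime classes in the dual of $\kk\cF^\tau$, and its term $U$ with layers $X_1,\dots,X_k$. If $c\in\Sp^\tau(U)\cap X_i$, then every $b<c$ satisfies $b\prec c$, and the position of $c$ in $X_i$ belongs to $\Sp^\tau(R_i)=\{1\}$. These are the only properties of the spine used in the last paragraph of the proof of Proposition~\ref{prop:free}. So the class of $R_1\under\cdots\under R_k$ has coefficient $1$, and all other terms have a smaller value of $\sum_{c\in\Sp^\tau(U)}c$. Hence the prime classes freely generate the dual, and $\kk\cF^\tau$ is cofree.

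The elements of a prime class are indecomposable, and distinct classes are disjoint. By Proposition~\ref{prop:free} and~(F1), the sums over the prime classes are therefore part of a free generating set of $\kk\cF$. The subalgebra they generate is a direct summand of $\kk\cF$ contained in $\kk\cF^\tau$. By unique factorization it has the same ranks as $\kk\cF^\tau$, so they are equal. Thus $\kk\cF^\tau$ is a cofree free factor of $\kk\cF$. It is a retract of $\kk\cF$ by Corollary~\ref{cor:factor}, and of $\kk\cR$ by Proposition~\ref{prop:split}.

Finally, if $U$ has a nontrivial total cut, then two consecutive integers are comparable in $U$, so $\tau(U)$ is not the antichain. The sum over the class of the antichain is therefore primitive. This class is prime, so $\kk\cF^\tau$ is ample, and Corollary~\ref{cor:selfdual} applies.
\end{proof}

Combining this with Theorem~\ref{thm:fibers} and Proposition~\ref{prop:amalgam} gives the remaining lines of Table~\ref{tab:objects}.

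\begin{corollary}
The Hopf algebras on binary trees, on Tamari intervals and on Schr\"oder trees are retracts of $\Z\cR$, embedded by sums over the fibers of $\tau\circ\pi$. The last two are self-dual over $\Z$.
\end{corollary}

\begin{example}
There are $1,3,13,68,399,\dots$ Tamari intervals, so their Hopf algebra has $r_n=1,2,8,41,240,\dots$ free generators. Its quotients over $\Z$ are exactly the cofree Hopf algebras that can be generated by at most $r_n$ elements in each degree $n$.
\end{example}

\end{document}
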